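\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\emov}{\epsilon_{\mathrm{mov}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Large Seshadri constants via lattice points]{Large Seshadri constants in positive characteristic via lattice points}
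\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhuang's theorem that a log Fano variety of dimension $n$ in characteristic $p>0$, with no restriction on its singularities, is $\bP^n$ if it has a Seshadri constant greater than $n$, and is globally $F$-regular if it has a Seshadri constant at least $n$ and $p>2$. The proof rests on the fact that interior lattice points of an Okounkov body produce sections of the adjoint divisor. The same fact bounds the anticanonical volume when the Seshadri constant is at least $n-1+\varepsilon$, for every $n$ and $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample $\bQ$-Cartier $\bQ$-divisor on a normal projective variety $X$. Demailly \cite{Dem} quantified the positivity of $L$ near a point by the following number.

\begin{defn}
Let $\sigma:Y\to X$ be the blowup of a smooth point $x$, with exceptional divisor $E$. The \emph{Seshadri constant} $\epsilon(L,x)$ is the supremum of those $t>0$ for which $\sigma^*L-tE$ is ample.
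\end{defn}

A single large Seshadri constant of $-K_X$ can determine $X$. Over the complex numbers, Bauer and Szemberg \cite{BS} proved that $\bP^n$ is the only Fano manifold of dimension $n$ with $\epsilon(-K_X,x)>n$. Liu and Zhuang \cite{LZ} allowed klt singularities, and Zhuang \cite{Zhu0} arbitrary ones. All three papers use Kawamata--Viehweg vanishing, which can fail in positive characteristic. In that setting Murayama \cite{Mur} treated smooth $X$ with $\epsilon(-K_X,x)\ge n+1$, and the general statement is due to Zhuang.

From now on the ground field $k$ is algebraically closed of characteristic $p>0$. Our purpose is to give a simpler proof of Zhuang's result.

\begin{thm}[{\cite[Theorem 1.3]{Zhu}}] \label{thm:main}
Let $X$ be an $n$-dimensional normal projective variety with a smooth point $x$. Suppose that $L=-(K_X+\Delta)$ is $\bQ$-Cartier and ample for some $\bQ$-divisor $\Delta\ge0$.
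\begin{enumerate}
\item If $\epsilon(L,x)>n$, then $X$ is isomorphic to $\bP^n$.
\item If $p>2$ and $\epsilon(L,x)\ge n$, then $X$ is globally $F$-regular.
\end{enumerate}
\end{thm}

The proof in \cite{Zhu}, which is the only one we know of, constructs a contraction of the blowup $Y$ and studies its fibers. For (1) it needs a vanishing theorem and Cohen--Macaulayness for globally $F$-regular varieties, a base point free argument using isolated non-$F$-pure centers, and a reduction to contractions of normal surfaces. The boundary case of (2) also needs a conic bundle structure, obtained from the Chow variety. None of these is used below. Besides Serre vanishing, Riemann--Roch on curves and basic facts on ample and nef divisors, we use only the standard properties of Frobenius recalled in \S\ref{sec:F}.

The argument applies to the moving Seshadri constant $\emov$ (see \S\ref{sec:mov}), and it yields the following result with little further work.

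\begin{thm} \label{thm:mov}
Let $X$ be an $n$-dimensional normal projective variety with a smooth point $x$, and let $\varepsilon>0$.
\begin{enumerate}
\item If $\emov(-K_X,x)>n$, then $X$ is isomorphic to $\bP^n$.
\item If $\emov(-K_X,x)\ge n-1+\varepsilon$, then
\[
\vol(-K_X)\le n!\left(\frac{2(n-1+\varepsilon)}{\varepsilon}\right)^n.
\]
\end{enumerate}
\end{thm}

The characteristic zero counterparts are \cite[Theorems 1.7 and 3.6]{Zhu0}. Part (2) contains the weak boundedness results \cite[Theorems 1.7 and 1.9]{Zhu}, which were proved for $n=3$ and $p>5$ by means of the minimal model program. We do not reprove the classification of the varieties with $\epsilon(L,x)=n$ given in \cite[Theorems 1.5 and 1.6]{Zhu}.

Here is the idea. Expand sections in local coordinates at $x$ and keep only the exponent of the lowest monomial. For the multiples of a divisor $D$, the rescaled exponents span a convex set $P(D)$, which contains a large simplex if the Seshadri constant is large. The trace of Frobenius respects lowest monomials, so every interior lattice point $\beta$ of $P(D)$ gives a section of $K_X+D$ with exponent $\beta-(1,\dots,1)$ (Proposition \ref{prop:key}). Under the assumption of Theorem \ref{thm:main}(1), this forces the exponents of a suitable ample divisor to be exactly those of some $\cO_{\bP^n}(a)$, and we can write down its section ring. In Theorem \ref{thm:main}(2), global $F$-regularity is immediate if $(1,\dots,1)$ is interior to $P(-K_X)$. Otherwise the leading forms of the pluri-anticanonical sections of highest vanishing order fill half of a Veronese ring, and a counting argument finds the splitting. Finally, Theorem \ref{thm:mov}(2) holds because $P(-K_X)$ has at most one interior lattice point.

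Several ingredients come from earlier work. Musta\c{t}\u{a}--Schwede \cite{MS} and Murayama \cite{Mur} used the trace to separate jets of adjoint divisors, and Knutson \cite{Knu} exploited its compatibility with initial terms. In characteristic zero, K\"uronya and Lozovanu \cite{KL} related simplices in Okounkov bodies to Seshadri constants and to adjoint jets. The rationality argument in \S\ref{sec:Pn} is that of \cite{BS}, also used in \cite{Zhu}. The Riemann--Roch count in \S\ref{sec:proof} and the role of a double cover for odd $p$ are taken from \cite[\S 3.3]{Zhu}. Our use of convexity in Corollary \ref{cor:jets} and \S\ref{sec:bdd} mirrors the way singular divisors are combined in \cite[\S 4]{Zhu0}.

After fixing notation in \S\ref{sec:prelim}, we prove Theorems \ref{thm:main} and \ref{thm:mov}(1) in \S\ref{sec:n} and Theorem \ref{thm:mov}(2) in \S\ref{sec:bdd}.

\section{Preliminary} \label{sec:prelim}

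\subsection{Notation and conventions}

Throughout, $X$ is a normal projective variety of dimension $n\ge1$ and $z_1,\dots,z_n$ are regular parameters at a smooth point $x\in X$. A \emph{divisor} $D$ is an integral Weil divisor, not necessarily $\bQ$-Cartier. We write $H^0(D)=H^0(X,\cO_X(D))$ and $\vol(D)=\limsup_m n!\,h^0(mD)/m^n$. The letter $q$ always denotes a power $p^e$ with $e\ge1$.

Let $\bN=\bZ_{\ge0}$, let $\be_1,\dots,\be_n$ be the standard basis of $\bR^n$, and put
\[
\one=(1,\dots,1),\qquad |u|=u_1+\dots+u_n,\qquad \Sigma=\{u\in\bR_{\ge0}^n : |u|\le1\}.
\]

\subsection{$F$-singularities} \label{sec:F}

On the smooth locus of $X$ we have the trace $F^e_*\omega\to\omega$. Since $X$ is normal, twisting by a divisor $D$ gives an additive map
\[
T_q:H^0(K_X+qD)\to H^0(K_X+D).
\]
If $\delta$ generates $\cO_X(D)$ at $x$ and $dz=dz_1\wedge\dots\wedge dz_n$, then $T_q$ sends $f\,dz\otimes\delta^q$ to $\Phi_q(f)\,dz\otimes\delta$, where
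\begin{equation} \label{eq:Phi}
\Phi_q\Big(\sum_{\alpha\in\bN^n} c_\alpha z^\alpha\Big)=\sum_{\alpha\in\bN^n} c_{q\alpha+(q-1)\one}^{1/q}\,z^\alpha;
\end{equation}
see \cite[\S1.3]{BK}. Note that $\Phi_q(g^qf)=g\,\Phi_q(f)$.

\begin{defn}
We say that $X$ is \emph{split along} an effective divisor $B$ if the natural map $\cO_X\to F^e_*\cO_X(B)$ has an $\cO_X$-linear retraction for some $e\ge1$. It is \emph{globally $F$-regular} if it is split along every effective divisor.
\end{defn}

By duality for Frobenius, $X$ is split along $B$ if and only if for some $q$ there is a section $s\in H^0((1-q)K_X)$ with $\dv(s)\ge B$ whose trace $T_q(s)\in H^0(\cO_X)=k$ is nonzero. We will use the following standard criterion once.

\begin{lem}[{\cite[Theorem 3.9]{SS}}] \label{lem:SS}
If $X$ is split along an effective divisor whose complement is smooth and affine, then $X$ is globally $F$-regular.
\end{lem}

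\subsection{Moving Seshadri constants} \label{sec:mov}

A divisor $D$ \emph{separates $\ell$-jets} at $x$ if $H^0(D)$ surjects onto $\cO_X(D)\otimes\cO_X/\mathfrak m_x^{\ell+1}$. Let $\ell(D)\ge-1$ be the largest such integer. The \emph{moving Seshadri constant} is $\emov(D,x)=\limsup_m \ell(mD)/m$.

In the situation of Theorem \ref{thm:main} we have
\begin{equation} \label{eq:mov}
\emov(-K_X,x)\ge\epsilon(L,x)\qquad\text{if } x\notin\Supp\Delta.
\end{equation}
Indeed, let $0<t<\epsilon(L,x)$ be rational and let $m$ be large and divisible. Serre vanishing gives $H^1(Y,m(\sigma^*L-tE)-E)=0$, so $mL$ separates $mt$-jets at $x$. The same is then true of $-mK_X=mL+m\Delta$.

\subsection{Okounkov bodies} \label{sec:ok}

Order $\bN^n$ first by $|\alpha|$ and then lexicographically. For $0\ne f\in k[[z_1,\dots,z_n]]$ let $\nu(f)$ be the least exponent occurring in $f$. Then $\nu(fg)=\nu(f)+\nu(g)$ and $\nu$ vanishes on units. So $\nu$ is also defined for nonzero sections and for effective divisors, and $|\nu|$ is the order of vanishing at $x$. The number of values of $\nu$ on a finite dimensional space of power series equals the dimension of that space. As $\alpha\mapsto q\alpha+(q-1)\one$ preserves the order, \eqref{eq:Phi} shows that for $\beta\in\bZ^n$
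\begin{equation} \label{eq:lead}
\nu(s)=q\beta-\one\quad\Longrightarrow\quad T_q(s)\ne0\ \text{ and }\ \nu(T_q(s))=\beta-\one.
\end{equation}

\begin{defn}
For a divisor $D$, set $\Gamma(D)=\{\nu(s): 0\ne s\in H^0(D)\}$. Let $P(D)$ be the convex hull of $\bigcup_{m\ge1}\frac1m\Gamma(mD)$. If $0\in P(D)$, put
\[
\xi(D)=\sup\{t\ge0 : t\Sigma\subseteq P(D)\}.
\]
\end{defn}

The closure of $P(D)$ is an Okounkov body in the sense of \cite{LM,KK}, but we need only three immediate consequences of the definitions and of the inclusion $\Gamma(D)+\Gamma(D')\subseteq\Gamma(D+D')$.
\begin{itemize}
\item A point $u\in\bQ^n$ lies in $P(D)$ if and only if $mu\in\Gamma(mD)$ for some $m\ge1$.
\item $P(mD)=mP(D)$ and $P(D)+P(D')\subseteq P(D+D')$. Hence $\xi(mD)=m\xi(D)$ and $\xi(D+D')\ge\xi(D)+\xi(D')$.
\item If $D$ separates $\ell$-jets at $x$ with $\ell\ge0$, then $\Gamma(D)\supseteq\ell\Sigma\cap\bZ^n$. Hence $\xi(D)\ge\emov(D,x)$ whenever the latter is positive.
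\end{itemize}
If $A$ is very ample, then $0,\be_1,\dots,\be_n\in\Gamma(A)$. Moreover $\xi(A)$ is finite, because the multiplicity of a member of $|mA|$ is at most its degree $m(A^n)$.

\section{Varieties with Seshadri constants at least $n$} \label{sec:n}

\subsection{Interior lattice points}

We begin with a variant of Khovanskii's theorem on semigroups (cf.\ \cite[\S1]{KK}), which has a direct proof.

\begin{lem} \label{lem:semigroup}
Let $\beta\in\bZ^n$ be an interior point of $P(D)$. For every divisor $G$ and every $\gamma\in\bZ^n$, we have $m\beta+\gamma\in\Gamma(mD+G)$ for all $m\gg0$.
\end{lem}

\begin{proof}
Fix $r\ge1$ such that $\Gamma(rD)$ contains $r\beta$ and $n+1$ affinely independent points $\nu(s_0),\dots,\nu(s_n)$. The $s_i$ satisfy no homogeneous polynomial relation, whereas their restrictions to any prime divisor do. So every prime divisor lies in a member of some $|jrD|$. It follows that for every $G$ there is a multiple $m_0$ of $r$ with $H^0(m_0D+G)\ne0$.

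Call $(G,\gamma)\in\Cl(X)\times\bZ^n$ \emph{good} if $m\beta+\gamma\in\Gamma(mD+G)$ for some $m\in r\bN$, and hence for all larger $m\in r\bN$. Sums of good pairs are good. Given any pair $(G,\gamma)$, choose $m_0$ as above and $\alpha\in\Gamma(m_0D+G)$. For a large multiple $N$ of $r$ the point $\beta+\frac1N(m_0\beta+\gamma-\alpha)$ lies in $P(D)$, so
\[
l\big((N+m_0)\beta+\gamma-\alpha\big)\in\Gamma(lND)
\]
for some $l\ge1$. Adding $l\alpha$, we see that $(lG,l\gamma)$ is good.

A submonoid of an abelian group that contains a positive multiple of every element is a subgroup. Thus the good pairs form a subgroup. It contains $(G,\nu(G))$ for every effective $G$, and it contains $(A,0),(A,\be_1),\dots,(A,\be_n)$ for very ample $A$. Hence every pair is good. The lemma follows by applying this to $(G+iD,\gamma+i\beta)$ for $0\le i<r$.
\end{proof}

\begin{prop} \label{prop:key}
If $\beta\in\bZ^n$ is an interior point of $P(D)$, then $\beta-\one\in\Gamma(K_X+D)$.
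\end{prop}

\begin{proof}
By Lemma \ref{lem:semigroup}, $q\beta-\one\in\Gamma(K_X+qD)$ for $q\gg0$. Now use \eqref{eq:lead}.
\end{proof}

\begin{cor} \label{cor:jets}
Let $\ell\in\bN$. Suppose that $\xi(D)\ge\ell+n$ and $P(D)\not\subseteq(\ell+n)\Sigma$; both conditions hold if $\xi(D)>\ell+n$.
\begin{enumerate}
\item We have $\Gamma(K_X+D)\supseteq\ell\Sigma\cap\bZ^n$. In particular $\xi(K_X+D)\ge\ell$.
\item If $D=-K_X$ and $\ell=0$, then $X$ is globally $F$-regular.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $v\in P(D)$ with $|v|>\ell+n$. Let $\alpha\in\ell\Sigma\cap\bZ^n$ and $\beta=\alpha+\one$. For small $t>0$, the point $w=\beta+t(\beta-v)$ has positive coordinates and $|w|<\ell+n$, so it is interior to $P(D)$. Since $\beta$ lies strictly between $v$ and $w$, it is interior too. Thus (1) follows from Proposition \ref{prop:key}.

In case (2) we have just seen that $\one$ is interior to $P(-K_X)$. Let $B$ be an effective divisor. By Lemma \ref{lem:semigroup}, $(q-1)\one-\nu(B)\in\Gamma((1-q)K_X-B)$ for $q\gg0$. In other words, some $s\in H^0((1-q)K_X)$ has $\dv(s)\ge B$ and $\nu(s)=(q-1)\one$. By \eqref{eq:lead} we have $T_q(s)\ne0$, so $X$ is split along $B$.
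\end{proof}

\subsection{Projective space} \label{sec:Pn}

We now compute the section ring of an ample divisor.

\begin{proof}[Proof of Theorem \ref{thm:mov}(1)]
If $n=1$, then $\deg K_X<0$ and $X\cong\bP^1$, so let $n\ge2$. Choose $\eta>0$ with $\xi(-K_X)\ge n+\eta$. Let $A$ be any very ample divisor and put $a=\xi(A)$.

\medskip
\emph{Step 1} ($a$ is rational). For $m\ge1$ we have $\xi(mA-K_X)\ge ma+n+\eta$, so Corollary \ref{cor:jets}(1) gives
\begin{equation} \label{eq:lower}
\Gamma(mA)\supseteq\ell\Sigma\cap\bZ^n\qquad\text{for all integers } 0\le\ell<ma+\eta.
\end{equation}
Every such $\ell$ therefore satisfies $\ell\le\xi(mA)=ma$, that is, no interval $(ma,ma+\eta)$ contains an integer. The positive multiples of an irrational number are dense modulo $1$, so $a\in\bQ$. Replacing $A$ by a multiple, we may assume that $a$ is an integer and $a\ge n$.

\medskip
\emph{Step 2} ($P(A)$ is a simplex). If $P(A)\not\subseteq a\Sigma$, then Corollary \ref{cor:jets}(1) gives $\xi(K_X+A)\ge a-n$. This leads to the contradiction
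\[
a=\xi(A)\ge\xi(K_X+A)+\xi(-K_X)\ge a+\eta.
\]
Hence $P(A)\subseteq a\Sigma$, and by \eqref{eq:lower}
\begin{equation} \label{eq:exact}
\Gamma(mA)=ma\Sigma\cap\bZ^n\qquad\text{for all } m\ge1.
\end{equation}

\medskip
\emph{Step 3} (The hyperplane class). Trivialize $\cO_X(A)$ at $x$. By \eqref{eq:exact}, every nonzero form of degree $ma$ in $z_1,\dots,z_n$ is the leading form of exactly one section of $mA$. Let $s_i,t_i\in H^0(A)$ have leading forms $z_i^a$ and $z_1^{a-1}z_i$. By uniqueness $t_i^a=s_1^{a-1}s_i$, that is, $s_i/s_1=(t_i/s_1)^a$. So if $B$ is the largest divisor contained in all the $\dv(s_i)$, then
\[
\dv(s_i)=B+aH_i\qquad(1\le i\le n),
\]
where the $H_i$ are effective integral divisors, all linearly equivalent to $H=H_1$. We have $\nu(B)+a\nu(H_i)=a\be_i$ for every $i$. As $n\ge2$, this forces $\nu(B)=0$ and $\nu(H_i)=\be_i$.

In particular $\frac1n\one\in P(H)$. Since $\frac{n-1}{n}\one$ is interior to $P(-K_X)$, the sum $\one$ is interior to $P(H-K_X)$, and Proposition \ref{prop:key} gives $0\in\Gamma(H)$. Thus there are $y_0,\dots,y_n\in H^0(H)$ with $\nu(y_0)=0$ and $\nu(y_i)=\be_i$ for $i\ge1$.

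We may take $A=aH+B$. The inclusion $H^0(maH)\subseteq H^0(mA)$ preserves $\nu$ because $\nu(B)=0$. By \eqref{eq:exact}, the monomials of degree $ma$ in $y_0,\dots,y_n$ take each value in $\Gamma(mA)$ exactly once, so they form a basis of $H^0(mA)$. Therefore $\bigoplus_{m\ge0}H^0(mA)$ is the $a$-th Veronese subring of a polynomial ring in $n+1$ variables, and $X\cong\bP^n$.
\end{proof}

\subsection{Subrings stable under the trace}

The next lemma is needed for the boundary case of Theorem \ref{thm:main}(2), and it is the only place where $p>2$ is used. Let $S=\bigoplus_{m\ge0}S_m$, where $S_m$ is the space of forms of degree $mn$ in $z_1,\dots,z_n$. By \eqref{eq:Phi}, $\Phi_q$ maps $S_{qm+q-1}$ to $S_m$, and in particular it maps $S_{q-1}$ to $k$.

\begin{lem} \label{lem:half}
Assume that $p>2$ and $n\ge2$. Let $R\subseteq S$ be a graded $k$-subalgebra such that
\begin{enumerate}
\item[(a)] $\dim R_m\ge\frac12\dim S_m-O(m^{n-2})$;
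\item[(b)] $\Phi_q(R_{qm+q-1})\subseteq R_m$ for all $q$ and $m$;
\item[(c)] some homogeneous $\theta_0\in S$ does not lie in $\Frac R$.
\end{enumerate}
Then for every nonzero homogeneous $h\in R$ there are $q$ and $f\in R$ such that $hf\in R_{q-1}$ and $\Phi_q(hf)\ne0$.
\end{lem}

\begin{proof}
By (a), the sum $R+R\theta_0+R\theta_0^2\subseteq S$ is not direct. So there is a nontrivial homogeneous relation $a\theta_0^2+b\theta_0+c=0$ over $R$, and $a\ne0$ by (c). Put $\theta=2a\theta_0+b$. Then $\theta^2=b^2-4ac\in R$, while $\theta\notin\Frac R$ as $p\ne2$. Hence $S'=R\oplus R\theta$ is a graded subring of $S$, and $\dim S_m-\dim S'_m=O(m^{n-2})$ by (a).

Let $\Lambda=\{\alpha\in\bN^n : n\text{ divides }|\alpha|\}$, and let $\Lambda'\subseteq\Lambda$ be the set of values of $\nu$ on homogeneous elements of $S'$. Only $O(q^{n-1})$ elements $\alpha\in\Lambda\setminus\Lambda'$ have $|\alpha|\le nq$. On the other hand, the number of ways to write $\gamma=(q-1)\one-\nu(h)$ as an ordered sum of two elements of $\Lambda$ is asymptotic to $q^n/n$. For $q\gg0$ some such sum has both terms in $\Lambda'$, so $\gamma\in\Lambda'$.

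Choose a homogeneous element $f+f'\theta$ with value $\gamma$, where $f,f'\in R$. Then $h(f+f'\theta)\in S_{q-1}$ involves the monomial $z^{(q-1)\one}$, so
\[
\Phi_q(hf)+\Phi_q(hf'\theta)\ne0.
\]
Let $\lambda\in k$ be the second summand. Since $q+1$ is even, $\theta^{q+1}\in R$, and (b) gives $\lambda\theta=\Phi_q(hf'\theta^{q+1})\in R$. Thus $\lambda=0$ and $\Phi_q(hf)\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We first move $x$ off $\Delta$. Both conclusions descend from an algebraically closed extension of $k$: the first by spreading out an isomorphism and specializing it, the second by the description of splittings in terms of $T_q$. So we may assume that $k$ is uncountable. For each rational $0<t<\epsilon(L,x)$, the ampleness of $\sigma^*L-tE$ is an open condition on the point blown up. Hence the Seshadri constant at a very general point is at least $\epsilon(L,x)$, and we may assume that $x\notin\Supp\Delta$.

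\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Combine \eqref{eq:mov} with Theorem \ref{thm:mov}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If $n=1$ then $X\cong\bP^1$, so let $n\ge2$. By \eqref{eq:mov} we have $\xi(-K_X)\ge n$. By Corollary \ref{cor:jets}(2) we may therefore assume that $P(-K_X)\subseteq n\Sigma$, which means that
\begin{equation} \label{eq:max}
\text{no nonzero section of $-mK_X$ vanishes to order $>mn$ at $x$.}
\end{equation}
Let $R_m\subseteq H^0(-mK_X)$ be the space of sections of order at least $mn$ at $x$. Trivialize $\omega_X$ at $x$ by $dz$. By \eqref{eq:max}, taking leading forms identifies $R=\bigoplus_{m\ge0}R_m$ with a graded subalgebra of $S$. We verify the conditions of Lemma \ref{lem:half}.

Condition (b) comes from the map $T_q$ for $D=-(m+1)K_X$. By \eqref{eq:Phi}, it sends $R_{qm+q-1}$ to $R_m$ and agrees with $\Phi_q$ under our identification. For the other two conditions we use the nef $\bQ$-divisor $M=\sigma^*L-nE$ on the blowup $Y$.

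\medskip
\emph{Step 1} (Condition (a)). Fix $r\ge1$ such that $rL$ is integral and very ample. For a fixed divisor $G$ and for $m\in r\bN$,
\begin{equation} \label{eq:RR}
h^0(mL+G)=\frac{(L^n)}{n!}m^n+\frac{\big((G-\frac12K_X)\cdot L^{n-1}\big)}{(n-1)!}m^{n-1}+O(m^{n-2}).
\end{equation}
Indeed, the top two coefficients of the Hilbert polynomial of $\cO_X(G)$ are given by Riemann--Roch on the intersection of $n-1$ general members of $|rL|$, which is a smooth curve disjoint from $\Sing X$.

Now $(L^n)-n^n=(M^n)\ge0$. For multiples $j\le m$ of $r$, \eqref{eq:max} gives
\[
h^0(mL+j\Delta)\le h^0(-mK_X)\le\binom{mn+n}{n}=\frac{n^n}{n!}m^n+O(m^{n-1}).
\]
Comparing with \eqref{eq:RR}, we find that $(L^n)=n^n$ and that $j(\Delta\cdot L^{n-1})$ is bounded independently of $j$. Hence $\Delta=0$, $M=-(K_Y+E)$ and $(M^n)=0$.

Applying \eqref{eq:RR} with $G=-iK_X$ for $0\le i<r$, we get $h^0(-mK_X)=\frac1{n!}(mn+\frac n2)^n+O(m^{n-2})$ for all $m$. The number of conditions for vanishing to order $mn$ is $\binom{mn+n-1}{n}=\frac1{n!}(mn+\frac{n-1}2)^n+O(m^{n-2})$. Subtracting,
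\[
\dim R_m\ge\frac{(mn)^{n-1}}{2(n-1)!}-O(m^{n-2}),
\]
which is (a).

\medskip
\emph{Step 2} (Condition (c)). Suppose that (c) fails. Then for some positive multiple $m$ of $r$, the ratios of elements of $R_m\subseteq S_m$ generate the function field of $E=\operatorname{Proj}S$. Let $Y\dashrightarrow Z$ be the dominant rational map defined by $H^0(Y,mM)=R_m$. Restriction to $E$ is the injection $R\to S$, so $E$ dominates $Z$. Thus $k(Z)=k(E)$ and $\dim Z=n-1$.

Let $\mu:Y'\to Y$ be the normalized blowup of the base ideal of $|mM|$. Write $\mu^*(mM)\sim H+N$, where $H$ is the pullback of the hyperplane class of $Z$ and $N\ge0$ is the Cartier divisor cut out by the base ideal. Both $H$ and $H+N$ are nef and $(H^n)=0$, so
\[
(N\cdot H^{n-1})=\big((H+N)\cdot H^{n-1}\big)\le\big((H+N)^n\big)=0.
\]
Hence no component of $N$ dominates $Z$.

It follows that the generic fiber $C$ of $Y'\to Z$ lies in the locus where $\mu$ is an isomorphism, and that $mM|_C\sim0$. The points of $C$ have codimension at most one in $Y$, so they are smooth points of $Y$. Thus $C$ is a regular projective curve over $k(Z)$ with dualizing sheaf $\omega_C\cong\cO_Y(K_Y)|_C$. The divisor $E|_C$ is a single point with residue field $k(E)=k(Z)$. As $K_Y=-M-E$, we get $\deg\omega_C=-1$. But by Riemann--Roch and duality over $k(Z)$, the number $\deg\omega_C=-2\chi(\cO_C)$ is even. This contradiction proves (c).

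\medskip
\emph{Step 3} (The splitting). Since $\dim\Sing X\le n-2$, condition (a) shows that for a large multiple $m$ of $r$ some nonzero $h\in R_m$ vanishes on $\Sing X$. The divisor $B=\dv(h)$ is ample, so its complement is smooth and affine. Lemma \ref{lem:half} provides a section $hf\in H^0((1-q)K_X)$ with $\dv(hf)\ge B$ and $T_q(hf)\ne0$. Hence $X$ is split along $B$, and it is globally $F$-regular by Lemma \ref{lem:SS}.
\end{proof}

\section{Weak boundedness} \label{sec:bdd}

Since $\Gamma(0)=\{0\}$, Proposition \ref{prop:key} shows that $\one$ is the only lattice point that can be interior to $P(-K_X)$. This bounds $P(-K_X)$ as soon as it contains a large enough simplex.

\begin{proof}[Proof of Theorem \ref{thm:mov}(2)]
Put $c=n-1+\varepsilon$, so that $\xi(-K_X)\ge c$. We claim that $P(-K_X)\subseteq[0,2c/\varepsilon]^n$. The theorem follows, because then
\[
h^0(-mK_X)=\#\Gamma(-mK_X)\le(2cm/\varepsilon+1)^n.
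\]

Suppose that some $u\in P(-K_X)$ has a coordinate, say $u_1$, greater than $2c/\varepsilon$. Then $t_0=2/u_1$ satisfies $(1-t_0)c>n-1$, and in particular $t_0<1$. Choose $t$ slightly smaller than $t_0$, so that
\[
1<tu_1<2\qquad\text{and}\qquad (2-tu_1)+(n-1)<(1-t)c.
\]
Let $\beta=\lfloor tu\rfloor+\one$, where we round down each coordinate. Then $\beta_1=2$. The coordinates of $\beta-tu$ lie in $(0,1]$ and the first one is $2-tu_1$. Hence $w=(\beta-tu)/(1-t)$ is interior to $c\Sigma$, and so to $P(-K_X)$. Therefore $\beta=tu+(1-t)w$ is an interior lattice point of $P(-K_X)$ different from $\one$, which is impossible.
\end{proof}

\begin{thebibliography}{Dem92}

\bibitem[BK05]{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math., vol.~231, Birkh\"auser, 2005.

\bibitem[BS09]{BS}
T.~Bauer and T.~Szemberg, \emph{Seshadri constants and the generation of jets}, J. Pure Appl. Algebra \textbf{213} (2009), 2134--2140.

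\bibitem[Dem92]{Dem}
J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math., vol.~1507, Springer, 1992, 87--104.

\bibitem[KK12]{KK}
K.~Kaveh and A.~G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem[KL17]{KL}
A.~K\"uronya and V.~Lozovanu, \emph{Infinitesimal Newton--Okounkov bodies and jet separation}, Duke Math. J. \textbf{166} (2017), 1349--1376.

\bibitem[Knu09]{Knu}
A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[LM09]{LM}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[LZ18]{LZ}
Y.~Liu and Z.~Zhuang, \emph{Characterization of projective spaces by Seshadri constants}, Math. Z. \textbf{289} (2018), 25--38.

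\bibitem[MS14]{MS}
M.~Musta\c{t}\u{a} and K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.

\bibitem[Mur18]{Mur}
T.~Murayama, \emph{Frobenius--Seshadri constants and characterizations of projective space}, Math. Res. Lett. \textbf{25} (2018), 905--936.

\bibitem[SS10]{SS}
K.~Schwede and K.~E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[Zhu17]{Zhu}
Z.~Zhuang, \emph{Fano varieties with large Seshadri constants in positive characteristic}, arXiv:1707.02682.

\bibitem[Zhu18]{Zhu0}
Z.~Zhuang, \emph{Fano varieties with large Seshadri constants}, Adv. Math. \textbf{340} (2018), 883--913; arXiv:1707.02017.

\end{thebibliography}

\end{document}
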